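\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\hgt}{ht}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Good Words and Smooth Points of Simply-Laced Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\le v$ be elements of a finite Weyl group of type $A$, $D$ or $E$. We
prove that the inverse Kazhdan-Lusztig polynomial $Q_{u,v}$ equals $1$ if and
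only if some reduced word for $v$ contains exactly one reduced subword for $u$.
In particular every such pair has a ``good word,'' as Bump and Nakasuji
conjectured in their work on Casselman's basis. We also prove their conjecture
that a Bruhat interval $[u,v]$ with $u<v$ and $P_{u,v}=1$ is stable under
multiplication by a reflection. Geometrically, the theorem says that at a
rationally smooth point, the transversal slice of a simply-laced Schubert
variety is a coordinate subspace in suitable Bott-Samelson coordinates. The
proof treats all simply-laced types at once and uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

We show that in a simply-laced flag variety, smoothness of a Schubert variety
at a fixed point is always witnessed by a single, well-chosen reduced word.
The existence of this word answers questions from three subjects:
\begin{enumerate}
\item {\bf Representations of $p$-adic groups:} Bump and Nakasuji~\cite{BN}
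introduced \emph{good words} in order to generalize the Gindikin-Karpelevich
formula. They conjectured that in simply-laced type, $v$ has a good word with
respect to $u$ whenever $P_{w_0v,w_0u}=1$. We prove this.

\item {\bf The Bruhat order:} they also conjectured
\cite[Conjecture~4]{BN} that in simply-laced type, if $u<v$ and $P_{u,v}=1$,
then multiplication by some reflection permutes the interval $[u,v]$. We prove
this as well.

\item {\bf Schubert varieties:} we obtain linear equations for the transversal
slice at every smooth point. For types $D$ and $E$, we also answer a question
of Gilboa and Lapid~\cite{GL} on factoring smooth elements into reflections.
\end{enumerate}

The evidence given in~\cite{BN} was a computer verification, in $A_4$ and $D_4$
for good words and in $A_r$ with $r\le4$ for the reflection conjecture. Lee,
Lenart and Liu~\cite{LLL} later isolated a stronger condition on the word.
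Under that condition they repaired the proof of the product formula
of~\cite{BN} and computed the Demazure expansion coefficients of Iwahori
Whittaker functions. They left open when such a word exists. The product
formula itself was then proved by Aluffi, Mihalcea, Sch\"urmann and
Su~\cite{AMSS} using motivic Chern classes, by an argument that does not
produce words. To our knowledge both combinatorial conjectures have remained
open.

The closest result to ours is due to Graham and Kreiman
\cite[Theorem~10.6]{GK}. They characterize smoothness in simply-laced type by
uniqueness of a reduced subword, under additional hypotheses that hold, for
example, in the cominuscule case. In their setting any reduced word may be
used. In general the word has to be chosen, as one sees already in $A_2$, and
making this choice is the main difficulty.

We should be precise about the hypothesis in item (1). It is the one in the
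abstract of~\cite{BN}, and by~\cite{AMSS} it describes exactly the simply-laced
pairs for which the product formula holds. Conjecture~3 in the body
of~\cite{BN} assumes only equality in Deodhar's inequality at $v$. The two
hypotheses agree in type $A$. In types $D$ and $E$ the second also allows
certain singular points, and we do not decide whether all of those have good
words. See Section~\ref{subsec:singular}.

In Section~\ref{sec:words} we state the results and reduce them to finding one
descent of $v$ that can be removed. In Section~\ref{sec:edges} we use GKM
divisibility to compare the edges of the Bruhat graph at neighboring vertices.
Section~\ref{sec:steps} studies moves that lengthen an edge while keeping its
label. The proof is completed in Section~\ref{sec:proof}. There we attach to
each left descent the greatest length of an edge with that label, and show that
if no descent is removable, then none of these finitely many numbers is the
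largest. Section~\ref{sec:special} contains the applications.

\section{Good Words and Removable Descents}\label{sec:words}

Let $\Phi$ be a finite simply-laced root system with positive roots $\Phi^+$,
Weyl group $W$ and long element $w_0$. We normalize the inner product so that
$\ip\beta\beta=2$ for every root, and write $r_\beta$ for the reflection in
$\beta$. The letters $s$ and $t$ denote simple reflections. Two positive roots
have inner product at least $-1$. Their sum is a root exactly when the inner
product is $-1$, and their difference is a root exactly when it is $1$.
Applying the lower bound to $\beta+\gamma$ and $\epsilon$, we see that for
positive roots
\begin{equation}\label{eq:triangle}
\ip\gamma\beta=\ip\epsilon\beta=-1\quad\Longrightarrow\quad\ip\gamma\epsilon\ge0.
\end{equation}
We will often use the \emph{lifting property} of the Bruhat order~\cite{BB}: if
$sx>x$ and $sy>y$, then the conditions $x\le y$, $x\le sy$ and $sx\le sy$ are
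equivalent.

Fix $u\in W$. For $x\ge u$ put
\[
N_x=\{\beta\in\Phi^+\mid r_\beta x<x\},\qquad
E_x=\{\beta\in\Phi^+\mid u\le r_\beta x<x\}.
\]
The elements of $N_x$ are the \emph{inversions} of $x$, and we call $\beta$ the
\emph{label} of the edge joining $x$ to $r_\beta x$. The set denoted $S(u,v)$
in~\cite{BN} is $-v^{-1}E_v$. Deodhar's inequality \cite{Carrell,DyerNil} says
that $|E_x|\ge\ell(x)-\ell(u)$.

\begin{definition}
A pair $u\le v$ is \emph{regular} if $|E_x|=\ell(x)-\ell(u)$ for every
$x\in[u,v]$.
\end{definition}

Let $Q_{u,v}=P_{w_0v,w_0u}=P_{vw_0,uw_0}$. The Carrell-Peterson criterion
\cite[Theorem~C]{Carrell} states that $(u,v)$ is regular if and only if
$Q_{u,v}=1$. Note that $(u,v)$ is regular if and only if $(u^{-1},v^{-1})$ is.

\begin{definition}
A reduced word $v=s_1\cdots s_n$ is \emph{good} for $u$ if one obtains a word
for $u$ by simultaneously deleting all letters $s_j$ such that
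$u\le s_1\cdots\widehat{s_j}\cdots s_n$. It is \emph{strictly good} for $u$ if
there is exactly one subset $J\subseteq\{1,\ldots,n\}$ whose letters form a
reduced word for $u$.
\end{definition}

The first notion is that of~\cite{BN}. Write $\alpha_s$ for the simple root of
$s$, and put $\beta_j=s_1\cdots s_{j-1}\alpha_{s_j}$. Then
$N_v=\{\beta_1,\ldots,\beta_n\}$, and deleting $s_j$ gives a word for
$r_{\beta_j}v$. If the word is strictly good and $j\in J$, the subword property
shows that $r_{\beta_j}v\not\ge u$. Deodhar's inequality then forces
\begin{equation}\label{eq:good}
E_v=\{\beta_j\mid j\notin J\}.
\end{equation}
Thus a strictly good word is good.

Let $G$ be a complex semisimple group with root system $\Phi$, maximal torus
$T$ and opposite Borel subgroups $B$ and $B^-$. Let
$X^u=\overline{B^-uB/B}$ be the opposite Schubert variety.

\begin{theorem}\label{thm:main}
Let $W$ be a finite simply-laced Weyl group and let $u\le v$. The following are
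equivalent:
\begin{enumerate}
\item[(i)] $Q_{u,v}=1$;
\item[(ii)] some reduced word for $v$ is strictly good for $u$;
\item[(iii)] $X^u$ is smooth at $vB$.
\end{enumerate}
In particular, if $Q_{u,v}=1$ then $v$ has a good word for $u$.
\end{theorem}

The equivalence of (i) and (iii) is Peterson's theorem~\cite{CK}. We will not
use it, and the argument gives another proof of it. The new assertion is that
(i) implies (ii).

\begin{theorem}\label{thm:reflection}
Let $W$ be a finite simply-laced Weyl group and let $u<v$. If $P_{u,v}=1$ or
$Q_{u,v}=1$, then there is a reflection $r$ such that $r[u,v]=[u,v]$. It may be
chosen so that $\ell(rx)=\ell(x)\pm1$ for all $x\in[u,v]$.
\end{theorem}

We will build the word one letter at a time.

\begin{definition}
Let $u\le v$. A left descent $s$ of $v$ is \emph{removable} for $(u,v)$ if
$su>u$ or $u\not\le sv$. Removable right descents are defined symmetrically.
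\end{definition}

\begin{lemma}\label{lem:remove}
Let $u\le v$ and $sv<v$, and let $u'$ be the smaller of $u$ and $su$.
\begin{enumerate}
\item[(i)] A reduced word $ss_2\cdots s_n$ for $v$ is strictly good for $u$ if
and only if $s$ is removable and $s_2\cdots s_n$ is strictly good for $u'$.
\item[(ii)] If $u\not\le sv$, then $x\mapsto sx$ is an isomorphism from $[u,v]$
to $[su,sv]$ that lowers all lengths by one.
\item[(iii)] If $(u,v)$ is regular and $s$ is removable, then $(u',sv)$ is
regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By lifting, $u'\le sv$. Reduced subwords for $u$ that omit the first letter
exist if and only if $u\le sv$. Those that use it exist if and only if $su<u$,
and then correspond to reduced subwords of $s_2\cdots s_n$ for $su$. So $s$ is
removable exactly when only one kind occurs, and (i) follows.

Suppose $u\not\le sv$. Every $x\in[u,v]$ has $sx<x$, since otherwise
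$u\le x\le sv$. Every $y\in[su,sv]$ has $sy>y$, since otherwise $u\le y\le sv$.
Now (ii) follows from lifting. This isomorphism and its inverse take elements
differing by a reflection to elements differing by a reflection, which gives
(iii) when $u\not\le sv$. If $su>u$, then (iii) is immediate from the
definition.
\end{proof}

The remaining work is divided as follows.
\begin{itemize}
\item Sections~\ref{sec:edges}--\ref{sec:proof} prove that every regular pair
has a strictly good word.
\item Section~\ref{subsec:coords} shows that such a word makes $X^u$ smooth at
$vB$, completing Theorem~\ref{thm:main}.
\item Section~\ref{subsec:reflection} deduces Theorem~\ref{thm:reflection}.
\end{itemize}

\section{Edges of a regular interval}\label{sec:edges}

In this section and the next, $(u,v)$ is a regular pair. For $x\in W$ define a
linear function on the root lattice by
\[
a_x(\beta)=-\hgt(x^{-1}\beta),
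\]
where $\hgt$ is the height. It takes nonzero integer values on roots, and a
positive root $\beta$ lies in $N_x$ if and only if $a_x(\beta)>0$. In that case
we call $a_x(\beta)$ the \emph{length} of the edge from $x$ to $r_\beta x$. We
have
\begin{equation}\label{eq:change}
a_{r_\epsilon x}(\beta)=a_x(r_\epsilon\beta)
=a_x(\beta)-\ip\beta\epsilon\,a_x(\epsilon).
\end{equation}
We begin with two facts that do not require regularity.

\begin{lemma}\label{lem:basic}
Let $x\ge u$.
\begin{enumerate}
\item[(i)] If $\epsilon\in N_x$ and $r_\beta\epsilon$ is positive, then
$r_\beta r_\epsilon x<r_\beta x$.
\item[(ii)] If $\beta,\epsilon\in N_x$ and $\ip\beta\epsilon=-1$, then
\[
x>r_\epsilon x>r_\beta r_\epsilon x>r_{\beta+\epsilon}x.
\]
Hence if $\beta+\epsilon\in E_x$, then $\beta,\epsilon\in E_x$ and
$\beta\in E_{r_\epsilon x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the two elements differ by the reflection in $r_\beta\epsilon$, and
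$a_{r_\beta x}(r_\beta\epsilon)=a_x(\epsilon)>0$. In (ii) the three edges have
labels $\epsilon,\beta,\epsilon$. The corresponding values of $a$ are
$a_x(\epsilon)$, $a_x(\beta+\epsilon)$ and $a_x(\beta)$, all of which are
positive.
\end{proof}

\subsection{Divisibility}

Let $\xi(x)$ be the restriction of the equivariant Schubert class of $X^u$ to
$xB$, a polynomial in the simple roots. We need only the following standard
properties \cite{KK,Billey}:
\begin{itemize}
\item $\xi(x)$ is homogeneous of degree $\ell(u)$;
\item $\xi(x)\ne0$ if and only if $x\ge u$;
\item (GKM divisibility) $\beta$ divides $\xi(x)-\xi(r_\beta x)$ for every root
$\beta$.
\end{itemize}
Combining vanishing with divisibility produces linear factors of $\xi(x)$. The
K-theoretic form of this device is used in~\cite{AMSS} and
\cite[Section~7]{BBHS} to find the denominators of deformed $R$-polynomials.
For a regular pair it accounts for every factor, so we can compare the
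factorizations at the two ends of an edge.

\begin{proposition}\label{prop:ranktwo}
Let $x\in[u,v]$ and let $\beta,\epsilon$ be distinct elements of $E_x$.
\begin{enumerate}
\item[(i)] If $\ip\beta\epsilon\ge0$ and $\beta\in N_{r_\epsilon x}$, then
$\beta\in E_{r_\epsilon x}$.
\item[(ii)] Suppose $\ip\beta\epsilon=-1$. If $\beta+\epsilon\in E_x$, then both
$r_\beta r_\epsilon x$ and $r_\epsilon r_\beta x$ are $\ge u$. Otherwise exactly
one of them is.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\in[u,v]$ put $F_y=N_y\setminus E_y$. Each root in $F_y$ divides $\xi(y)$,
and $|F_y|=\ell(u)$ by regularity. Therefore $\xi(y)$ is a nonzero constant
times the product of the roots in $F_y$.

Let $x'=r_\epsilon x$. Neither $F_x$ nor $F_{x'}$ contains $\epsilon$, so modulo
$\epsilon$ we obtain two factorizations of the same nonzero polynomial. Let
$\Pi$ be the plane spanned by $\beta$ and $\epsilon$. Counting the factors that
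become proportional to $\beta$ gives
\begin{equation}\label{eq:plane}
|F_x\cap\Pi|=|F_{x'}\cap\Pi|.
\end{equation}

If $\ip\beta\epsilon=0$, then $\beta$ and $\epsilon$ are the only positive roots
in $\Pi$. If $\ip\beta\epsilon=1$, the only other one is $\pm(\beta-\epsilon)$.
Should it lie in $N_x$, it lies in $E_x$ by Lemma~\ref{lem:basic}(ii). In both
cases the two sides of~\eqref{eq:plane} are zero, which proves (i).

The first assertion of (ii) is Lemma~\ref{lem:basic}(ii). If
$\beta+\epsilon\notin E_x$, then $F_x\cap\Pi=\{\beta+\epsilon\}$. Since
$N_{x'}\cap\Pi=\{\beta,\beta+\epsilon\}$, equation~\eqref{eq:plane} shows that
exactly one of $r_\beta x'$ and $r_{\beta+\epsilon}x'=r_\epsilon r_\beta x$ is
$\ge u$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:ranktwo} is a combinatorial form of Peterson
translation~\cite{CK}, and in type $A$ it corresponds to the map of
Gasharov~\cite{Gasharov}; see also~\cite{Lapid}. Related degree comparisons in
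reflection subgroups occur in the work of Gaetz and Gao~\cite{GG} on the Lookup
Conjecture.
\end{remark}

\begin{corollary}\label{cor:transport}
Let $x$ and $x'=r_\epsilon x$ both lie in $[u,v]$, where $\epsilon\in\Phi^+$.
\begin{enumerate}
\item[(i)] If $\ip\beta\epsilon=0$, then $\beta\in E_x$ if and only if
$\beta\in E_{x'}$.
\item[(ii)] Suppose $x$ covers $x'$. If $\delta\in E_x$ is simple,
$\delta\ne\epsilon$ and $\ip\delta\epsilon\ge0$, then $\delta\in E_{x'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we may assume $x'<x$, and we have $a_x(\beta)=a_{x'}(\beta)$. One
implication is Proposition~\ref{prop:ranktwo}(i), and the other follows from
Lemma~\ref{lem:basic}(i).

For (ii) it remains to consider $\ip\delta\epsilon=1$. Since $\delta$ is simple,
$\epsilon-\delta$ is a positive root. By Lemma~\ref{lem:basic}(ii), the label
of a cover is not a sum of two inversions, so $a_x(\epsilon-\delta)<0$. Hence
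$a_{x'}(\delta)>0$, and Proposition~\ref{prop:ranktwo}(i) applies.
\end{proof}

\subsection{Arrows}

\begin{definition}
Let $x\in[u,v]$ and let $\beta,\gamma\in E_x$ satisfy $\ip\beta\gamma=-1$. If
$\beta\in E_{r_\gamma x}$, we call the passage from $x$ to $r_\gamma x$ a
\emph{$\beta$-step}. Otherwise, that is, if $r_\beta r_\gamma x\not\ge u$, we
write $\gamma\to_x\beta$ and call this an \emph{arrow}.
\end{definition}

A $\beta$-step increases the length of the edge labeled $\beta$. By
Proposition~\ref{prop:ranktwo}(ii),
\begin{equation}\label{eq:arrow}
\gamma\to_x\beta\quad\Longrightarrow\quad\gamma\in E_{r_\beta x}
\quad\text{and}\quad a_{r_\beta x}(\gamma)=a_x(\gamma)+a_x(\beta)>a_x(\beta).
\end{equation}

\begin{example}
In type $A_2$, let $u=s_1$ and $v=w_0$. Then $E_v=\{\alpha_1,\alpha_2\}$ and
$\alpha_2\to_v\alpha_1$. The longest edges in $[u,v]$ with labels $\alpha_1$ and
$\alpha_2$ have lengths $1$ and $2$, respectively. Only $s_2$ is removable, and
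the strictly good word is $s_2s_1s_2$.
\end{example}

\section{Lengthening an edge}\label{sec:steps}

We first show that an arrow is preserved when we lengthen the edge at its head.

\begin{proposition}\label{prop:persist}
Suppose $\gamma\to_x\beta$, and let $x'=r_\epsilon x$ be obtained from $x$ by a
$\beta$-step. Then $\gamma\to_{x'}\beta$.
\end{proposition}

\begin{proof}
We have $\epsilon\ne\gamma$, so $\ip\gamma\epsilon$ is $0$ or $1$
by~\eqref{eq:triangle}.

\textbf{Case 1:} $\ip\gamma\epsilon=0$. Then $\gamma\in E_{x'}$ by
Corollary~\ref{cor:transport}(i). Lemma~\ref{lem:basic}(i), applied at
$r_\gamma x$, gives
$r_\beta r_\gamma x'=r_\beta r_\epsilon r_\gamma x<r_\beta r_\gamma x$. The last
element is not $\ge u$, so neither is the first.

\textbf{Case 2:} $\ip\gamma\epsilon=1$. The root $\kappa=\epsilon-\gamma$ is
orthogonal to $\beta$, and
\[
r_\epsilon r_\gamma x=r_\kappa x',\qquad r_\gamma x'=r_\kappa r_\gamma x.
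\]
Suppose $a_x(\epsilon)>a_x(\gamma)$. Then $\epsilon\in E_{r_\gamma x}$ by
Proposition~\ref{prop:ranktwo}(i), so $r_\kappa x'\in[u,v]$. Since
$\beta\in E_{x'}$, Corollary~\ref{cor:transport}(i) gives
$\beta\in E_{r_\kappa x'}$. By Lemma~\ref{lem:basic}(i),
\[
r_\beta r_\gamma x>r_\beta r_\epsilon r_\gamma x\ge u,
\]
contrary to $\gamma\to_x\beta$. As $a_x(\kappa)\ne0$, we conclude that
$a_x(\epsilon)<a_x(\gamma)$. Hence $\gamma\in E_{x'}$ by
Proposition~\ref{prop:ranktwo}(i). Finally $\beta\notin E_{r_\gamma x}$ implies
$\beta\notin E_{r_\gamma x'}$, again by Corollary~\ref{cor:transport}(i).
\end{proof}

For a simple root $\alpha\in E_v$, define
\begin{equation}\label{eq:h}
h(\alpha)=\max\{a_x(\alpha)\mid x\in[u,v],\ \alpha\in E_x\}.
\end{equation}

\begin{lemma}\label{lem:chain}
There is a chain of covers $v=x_0>x_1>\cdots>x_m$ in $[u,v]$, each of which is
an $\alpha$-step, such that $a_{x_m}(\alpha)=h(\alpha)$.
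\end{lemma}

\begin{proof}
A \emph{reflection order} is a total order on $\Phi^+$ in which any root that is
a positive combination of two others lies between them. By a theorem of
Dyer~\cite{DyerShell} (see also \cite[Section~5.3]{BB}), for any reflection
order every Bruhat interval has a maximal chain whose labels increase from top
to bottom. Order the positive roots $\beta$ by $\ip\beta\lambda/\hgt(\beta)$,
where $\lambda$ is a generic vector close to $\alpha$. This is a reflection
order in which the roots with $\ip\beta\alpha=-1$ come first.

Let $x$ attain the maximum in~\eqref{eq:h}, and take the increasing chain of
$[x,v]$. Let $x_0>\cdots>x_m$ be the initial segment whose labels have inner
product $-1$ with $\alpha$. By~\eqref{eq:change}, the value $a_y(\alpha)$
increases as $y$ runs along this segment and does not increase afterwards. Thus
$\alpha\in N_{x_i}$ for $i\le m$, and $a_{x_m}(\alpha)\ge h(\alpha)$. Since
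$\alpha$ is simple and $x_i\ge x$, lifting gives
$r_\alpha x_i\ge r_\alpha x\ge u$. So $\alpha\in E_{x_i}$ for all $i\le m$, and
the lemma follows.
\end{proof}

\subsection{Passing to a simple root}

By~\eqref{eq:arrow} and the last two results, an arrow into $\alpha$ produces an
edge longer than $h(\alpha)$. Its label need not be simple, and our next task is
to replace it by a simple root.

\begin{definition}
Let $\gamma\in N_x$. A \emph{star decomposition} of $\gamma$ at $x$, with
\emph{center} $\delta$ and $k$ \emph{arms}, is an expression
\[
\gamma=\delta+\eta_1+\cdots+\eta_k
\]
with the following properties. The root $\delta$ is simple, the $\eta_j$ are
pairwise orthogonal positive roots with $\ip\delta{\eta_j}=-1$, and each of the
roots
\[
\delta_A=\delta+\sum_{j\in A}\eta_j,\qquad A\subseteq\{1,\ldots,k\},
\]
lies in $N_x$.
\end{definition}

Since $\ip\gamma\delta=2-k$, there are at most three arms.

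\begin{lemma}\label{lem:star}
Every $\gamma\in N_x$ has a star decomposition at $x$.
\end{lemma}

\begin{proof}
Consider all expressions $\gamma=\beta+\eta_1+\cdots+\eta_k$ in positive roots
such that
\[
a_x\Big(\beta+\sum_{j\in A}\eta_j\Big)>0\qquad\text{for every subset $A$.}
\]
There is one with $k=0$. Choose one with $\hgt(\beta)$ minimal and, subject to
this, with $k$ minimal. Two of the $\eta_j$ whose sum is a root could be merged,
so $\ip{\eta_i}{\eta_j}\ge0$ for all $i,j$. Expanding
$\ip\gamma\gamma=\ip\beta\beta$ gives
\[
0=\sum_j\big(1+\ip\beta{\eta_j}\big)+\sum_{i<j}\ip{\eta_i}{\eta_j}.
\]
Every term is nonnegative. Hence the $\eta_j$ are pairwise orthogonal and
$\ip\beta{\eta_j}=-1$.

Suppose that $\beta$ is not simple, and write it as a sum $\beta'+\beta''$ of
positive roots. Each $\eta_j$ has inner product $-1$ with one summand and $0$
with the other. Let $\nu'$ be the sum of $\beta'$ and those $\eta_j$ for which
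$\ip{\beta'}{\eta_j}=-1$ and $a_x(\eta_j)<0$. Define $\nu''$ in the same way
from $\beta''$. These are positive roots with $a_x(\nu')+a_x(\nu'')>0$, so we
may assume $a_x(\nu')>0$. Now write $\gamma$ as the sum of $\beta'$, $\nu''$ and
the $\eta_j$ not used in $\nu''$. The least value of $a_x$ on a partial sum
containing $\beta'$ is
\[
a_x(\nu')+\min\big(0,a_x(\nu'')\big)>0.
\]
This contradicts the minimality of $\hgt(\beta)$.
\end{proof}

We need one calculation in a subsystem of type $D_4$.

\begin{lemma}\label{lem:d4}
Let $x\in[u,v]$, and let $\gamma=\delta+\eta_1+\eta_2+\eta_3$ be a star
decomposition at $x$ with $a_x(\eta_j)<0$ for all $j$. Suppose that
$\delta_A,\delta_{A'}\in E_x$ for two complementary subsets $A,A'$ of
$\{1,2,3\}$. Then $r_\delta r_\gamma x\ge u$ and $\delta\in E_x$.
\end{lemma}

\begin{proof}
The roots $\delta,\eta_1,\eta_2,\eta_3$ form a simple system of type $D_4$, with
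highest root $\theta=\delta+\gamma=\delta_A+\delta_{A'}$. Let $W'$ be its Weyl
group and put $z=r_\theta x$. Then
\[
a_z(\eta_j)=a_x(\eta_j)<0,\qquad a_z(\delta)=-a_x(\gamma)<0.
\]
It follows that $g\mapsto gz$ is order preserving, from the Bruhat order of $W'$
to that of $W$. Indeed, if $\beta$ is a positive root of the subsystem and
$r_\beta g>g$ in $W'$, then $g^{-1}\beta$ is positive, so
$a_{gz}(\beta)=a_z(g^{-1}\beta)<0$.

By Proposition~\ref{prop:ranktwo}(ii), after interchanging $A$ and $A'$ if
necessary,
\[
u\le r_{\delta_{A'}}r_{\delta_A}x=r_{\delta_A}z.
\]
In $W'$ the word
$r_{\eta_1}r_{\eta_2}r_{\eta_3}r_\delta r_{\eta_1}r_{\eta_2}r_{\eta_3}$ is a
reduced word for $r_\gamma$. Omitting the letters $r_{\eta_j}$ with $j\notin A$
gives a word for $r_{\delta_A}$. Therefore
\[
u\le r_{\delta_A}z\le r_\gamma z=r_\delta r_\gamma x<r_\delta x,
\]
where the last inequality is Lemma~\ref{lem:basic}(i).
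\end{proof}

\begin{proposition}\label{prop:center}
Let $x\in[u,v]$, and let $\gamma=\delta+\eta_1+\cdots+\eta_k$ be a star
decomposition at $x$, with $k\le2$ and $\gamma,\delta\in E_x$. Let
$x'=r_\epsilon x$ be obtained by a $\gamma$-step. If $k=2$, assume that $x$
covers $x'$. Then $\delta\in E_{x'}$, and the same expression is a star
decomposition at $x'$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Both $\eta_j$ and
$\gamma-\eta_j$ are positive roots, and their inner products with $\epsilon$ add
up to $-1$. So each of these inner products is $0$ or $-1$. In particular
$\gamma$ and all the $\gamma-\eta_j$ lie in $N_{x'}$, by~\eqref{eq:change}. It
remains to prove that $\delta\in E_{x'}$.

If some $\ip{\eta_j}\epsilon$ is $-1$, then either $\ip\delta\epsilon=0$, or
$k=2$ and $\ip\delta\epsilon=1$. Corollary~\ref{cor:transport} applies in both
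cases. We may therefore assume that $\epsilon$ is orthogonal to all the arms, so
that
\[
\ip\delta\epsilon=-1,\qquad\delta\in N_{x'},\qquad a_{x'}(\eta_j)=a_x(\eta_j).
\]

\textbf{Case 1:} $a_x(\eta_j)>0$ for some $j$. By Lemma~\ref{lem:basic}(ii), the
root $\gamma-\eta_j$ lies in both $E_x$ and $E_{x'}$. So our step is also a
$(\gamma-\eta_j)$-step, and the induction hypothesis applies.

\textbf{Case 2:} $k=1$ and $a_x(\eta_1)<0$. Then $\ip\delta\gamma=1$ and
$a_x(\delta)>a_x(\gamma)$, so $\delta\in E_{r_\gamma x}$ by
Proposition~\ref{prop:ranktwo}(i). The elements $r_\gamma x$ and $r_\gamma x'$
of $[u,v]$ differ by the reflection in $\gamma+\epsilon$, which is orthogonal to
$\delta$. Thus $\delta\in E_{r_\gamma x'}$ by Corollary~\ref{cor:transport}(i).
Since $r_\delta\gamma=\eta_1$ is positive, Lemma~\ref{lem:basic}(i) gives
$r_\delta x'>r_\delta r_\gamma x'\ge u$.

\textbf{Case 3:} $k=2$ and $a_x(\eta_1),a_x(\eta_2)<0$. Suppose
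$\delta\notin E_{x'}$. By Proposition~\ref{prop:ranktwo}(ii) we have
$r_{\delta+\epsilon}x'=r_\epsilon r_\delta x\ge u$. Also
$a_{x'}(\delta+\epsilon)=a_x(\delta)>0$, so $\delta+\epsilon\in E_{x'}$. The
function $a_{x'}$ is negative on $\eta_1$, $\eta_2$ and $\epsilon$, while
$a_{x'}(\gamma+\epsilon)=a_x(\gamma)>0$. Hence
\[
\gamma+\epsilon=\delta+\eta_1+\eta_2+\epsilon
\]
is a star decomposition at $x'$. Lemma~\ref{lem:d4}, applied to the
complementary roots $\gamma$ and $\delta+\epsilon$, gives $\delta\in E_{x'}$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:center}
Let $x\in[u,v]$, and suppose $\gamma\in E_x$ has a star decomposition at $x$
with at most two arms and with center $\delta\in E_x$. Then there is
$y\in[u,v]$ such that $\delta\in E_y$ and $a_y(\delta)\ge a_x(\gamma)$.
\end{corollary}

\begin{proof}
If $a_x$ is negative on all the arms, take $y=x$. Otherwise some arm $\eta$ lies
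in $N_x$. Put $\gamma'=\gamma-\eta$ and $x'=r_\eta x$. By
Lemma~\ref{lem:basic}(ii), the passage from $x$ to $x'$ is a $\gamma'$-step, and
$a_{x'}(\gamma')=a_x(\gamma)$. The induced decomposition of $\gamma'$ has at
most one arm. By Proposition~\ref{prop:center} it is a star decomposition at
$x'$ with $\delta\in E_{x'}$. We conclude by induction on the number of arms.
\end{proof}

\section{The good word conjecture}\label{sec:proof}

\begin{theorem}\label{thm:regular}
If $(u,v)$ is regular, then some reduced word for $v$ is strictly good for $u$.
\end{theorem}

\begin{proof}
Let $(u,v)$ be a counterexample with $\ell(v)$ minimal. Then $v\ne e$. By
Lemma~\ref{lem:remove}, no left descent of $v$ is removable. The pair
$(u^{-1},v^{-1})$ is also a minimal counterexample, so no right descent is
removable either. In particular $u\ne e$, and every simple root in $N_v$ lies in
$E_v$.

Among these simple roots choose $\alpha$ with $h(\alpha)$ maximal, and let
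$s=r_\alpha$. We will find a simple root $\delta\in N_v$ with
$h(\delta)>h(\alpha)$.

\medskip
\textbf{Step 1: an arrow into $\alpha$.} The pair $(u,sv)$ is regular, so by
minimality it has a strictly good word. This word is nonempty since $u\ne e$.
Let $t$ be its last letter. By the right-handed form of
Lemma~\ref{lem:remove}(i), either $ut>u$ or $u\not\le svt$. But $t$ is also a
right descent of $v$, and it is not removable for $(u,v)$, so $ut<u\le vt$.
Therefore $u\not\le svt$.

Put $\gamma=-v\alpha_t$. Then $r_\gamma v=vt$, so $\gamma\in E_v$. Since
$svt<vt$, the root $\alpha$ lies in $N_{vt}$ but not in $E_{vt}$; in particular
$\gamma\ne\alpha$. Proposition~\ref{prop:ranktwo}(i) now forces
$\ip\alpha\gamma=-1$. We have shown that
\begin{equation}\label{eq:start}
\gamma\to_v\alpha,\qquad a_v(\gamma)=1.
\end{equation}

\medskip
\textbf{Step 2: a long edge labeled $\gamma$.} Take the chain
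$v=x_0>\cdots>x_m$ of Lemma~\ref{lem:chain}, and write
$x_i=r_{\epsilon_i}x_{i-1}$ with $\epsilon_i\in\Phi^+$. By
Proposition~\ref{prop:persist}, $\gamma\to_{x_i}\alpha$ for all $i$.
By~\eqref{eq:triangle} we have $\ip\gamma{\epsilon_i}\ge0$, so the positive
integers $a_{x_i}(\gamma)$ weakly decrease with $i$. They start at $1$, so they
are constant. Hence $\ip\gamma{\epsilon_i}=0$ for all $i$.

Put $y_i=sx_i$. Then
\begin{equation}\label{eq:ychain}
v>y_0>y_1>\cdots>y_m
\end{equation}
is a chain of covers in $[u,v]$, with labels
$\alpha,\epsilon_1+\alpha,\ldots,\epsilon_m+\alpha$. Each label has inner
product $-1$ with $\gamma$, and $\gamma\in E_{y_i}$ by~\eqref{eq:arrow}.
Thus~\eqref{eq:ychain} consists of $\gamma$-steps, and
\begin{equation}\label{eq:long}
a_{y_m}(\gamma)=h(\alpha)+1.
\end{equation}

\medskip
\textbf{Step 3: a long edge with a simple label.} By Lemma~\ref{lem:star},
choose a star decomposition $\gamma=\delta+\eta_1+\cdots+\eta_k$ at $v$. The
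simple root $\delta$ lies in $N_v$, hence in $E_v$. Since $a_v(\gamma)=1$ and
$a_v(\gamma-\eta_j)>0$, we have $a_v(\eta_j)<0$ for every $j$.

If $k=3$, then $\ip\delta\gamma=-1$, and Lemma~\ref{lem:d4} with $A=\varnothing$
gives $r_\delta r_\gamma v\ge u$. So in that case $\delta\ne\alpha$
by~\eqref{eq:start}, and Proposition~\ref{prop:ranktwo}(ii) shows that either
$\delta\to_v\gamma$ or $\delta+\gamma\in E_v$. The following three cases are
therefore exhaustive.

\textbf{Case 1:} $k\le2$. Apply Proposition~\ref{prop:center} to each step
of~\eqref{eq:ychain}. It shows that our expression is a star decomposition at
$y_m$ and that $\delta\in E_{y_m}$. Corollary~\ref{cor:center}
and~\eqref{eq:long} give $h(\delta)>h(\alpha)$.

\textbf{Case 2:} $k=3$ and $\delta\to_v\gamma$. Applying
Proposition~\ref{prop:persist} along~\eqref{eq:ychain}, we get
$\delta\to_{y_m}\gamma$. By~\eqref{eq:arrow} and~\eqref{eq:long},
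$h(\delta)>a_{y_m}(\gamma)>h(\alpha)$.

\textbf{Case 3:} $k=3$ and $\delta+\gamma\in E_v$. By~\eqref{eq:triangle}, every
label in~\eqref{eq:ychain} has nonnegative inner product with $\delta$. No label
equals $\delta$, because $\alpha\ne\delta$ and the other labels are not simple.
Corollary~\ref{cor:transport}(ii) therefore gives $\delta\in E_{y_m}$.

The distinct simple roots $\alpha$ and $\delta$ have nonnegative inner product,
so they are orthogonal. Each $\ip{\eta_j}\alpha$ is $0$ or $-1$, since $\eta_j$
and $\gamma-\eta_j$ are positive roots and $\ip\gamma\alpha=-1$. So we may
number the arms in such a way that
\[
\ip{\eta_1}\alpha=-1,\qquad\ip{\eta_2}\alpha=\ip{\eta_3}\alpha=0.
\]
For complementary subsets $A,A'$ we have $\delta_A+\delta_{A'}=\delta+\gamma$,
so every $\delta_A$ lies in $E_v$ by Lemma~\ref{lem:basic}(ii).

Let $\gamma'=\gamma-\eta_3$ and $\gamma''=\gamma'-\eta_2=\delta+\eta_1$. Both
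have inner product $-1$ with $\alpha$. If the passage from $v$ to $r_{\gamma'}v$
were an $\alpha$-step, Proposition~\ref{prop:persist} would give
$\gamma\in E_{r_{\gamma'}v}$. This is impossible, since
$a_{r_{\gamma'}v}(\gamma)=a_v(\eta_3)<0$. Hence $\gamma'\to_v\alpha$. The same
argument with $(\gamma',\gamma'',\eta_2)$ in place of $(\gamma,\gamma',\eta_3)$
gives $\gamma''\to_v\alpha$.

By Proposition~\ref{prop:persist} we now have $\gamma''\to_{x_m}\alpha$. So
by~\eqref{eq:arrow}, $\gamma''\in E_{y_m}$ and $a_{y_m}(\gamma'')>h(\alpha)$.
Since $\delta$ and $\gamma''$ both lie in $E_{y_m}$, the expression
$\gamma''=\delta+\eta_1$ is a star decomposition at $y_m$ to which
Corollary~\ref{cor:center} applies. Thus $h(\delta)>h(\alpha)$.

\medskip
In every case we have contradicted the choice of $\alpha$.
\end{proof}

\section{Special Cases and Applications}\label{sec:special}

\subsection{Coordinates at a smooth point}\label{subsec:coords}

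For each simple reflection $s$, let $\dot s\in G$ be a representative and let
$z\mapsto e_s(z)$ parametrize the root subgroup of $\alpha_s$. A reduced word
$v=s_1\cdots s_n$ gives an isomorphism
\[
\varphi:\mathbb{C}^n\longrightarrow BvB/B,\qquad
\varphi(z)=e_{s_1}(z_1)\dot s_1\cdots e_{s_n}(z_n)\dot s_nB,
\]
under which $T$ acts on the $j$-th coordinate axis by the character $\beta_j$.

\begin{proposition}\label{prop:coords}
Suppose the word is strictly good for $u$, with reduced subword in the positions
$J$. Then $\varphi(z)\in X^u$ if and only if $z_j=0$ for all $j\in J$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $s=s_1$ and write
$\varphi(z)=e_s(z_1)\dot s\,p$, where $p\in BsvB/B$. By
Lemma~\ref{lem:remove}(i), $s$ is removable and the rest of the word is strictly
good for the smaller of $u$ and $su$.

If $su>u$, then $1\notin J$, and $X^u$ is stable under the parabolic subgroup
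generated by $B^-$ and $\dot s$. So $\varphi(z)\in X^u$ if and only if
$p\in X^u$, and we are done by induction.

Otherwise $1\in J$ and $u\not\le sv$. Suppose $\varphi(z)\in X^u$. Take a
cocharacter of $T$ that pairs to zero with $\alpha_s$ and positively with the
other simple roots. Passing to the limit shows that
$\varphi(z_1,0,\ldots,0)\in X^u$. If $z_1\ne0$, the closure of the $T$-orbit of
this point contains $svB$, which is not in $X^u$. So $z_1=0$.

It remains to show that $\dot sp\in X^u$ if and only if $p\in X^{su}$. A point
of $B^-xB/B$ has $xB$ in its $T$-orbit closure. Hence a point of $BvB/B$ lies in
$X^u$ exactly when all the fixed points in its $T$-orbit closure are indexed by
$[u,v]$. The same holds for $(su,sv)$, and $s[u,v]=[su,sv]$ by
Lemma~\ref{lem:remove}(ii). The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Carrell-Peterson criterion and Theorem~\ref{thm:regular} show that (i)
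implies (ii). A neighborhood of $vB$ in $X^u$ is the product of an affine space
with the reduced variety $X^u\cap BvB/B$ \cite[Lemma~A.4]{KL}. So (ii) implies
(iii) by Proposition~\ref{prop:coords}. Finally, a smooth point is rationally
smooth, and rational smoothness of $X^u$ at $vB$ is equivalent to $Q_{u,v}=1$
\cite[Theorem~A.2]{KL}.
\end{proof}

The word can be found without backtracking.

\begin{corollary}\label{cor:greedy}
Starting from $u\le v$, repeatedly choose any removable left descent $s$ and
replace $(u,v)$ by $(\min(u,su),sv)$, until no removable left descent remains.
The process ends at $(e,e)$ if and only if $X^u$ is smooth at $vB$ for the
original pair.
\end{corollary}

\begin{proof}
If the process ends at $(e,e)$, the chosen letters form a strictly good word by
Lemma~\ref{lem:remove}(i). Conversely, a regular pair stays regular by
Lemma~\ref{lem:remove}(iii). By Theorem~\ref{thm:regular} it has a removable
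left descent unless $v=e$.
\end{proof}

\subsection{Intervals stable under a reflection}\label{subsec:reflection}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
The map $x\mapsto xw_0$ reverses the Bruhat order and commutes with left
multiplication, and $P_{u,v}=Q_{vw_0,uw_0}$. So we may assume that $Q_{u,v}=1$.
We use induction on $\ell(v)$.

By Theorem~\ref{thm:regular} there is a removable left descent $s$. If $su>u$,
then $s[u,v]=[u,v]$ by lifting, and we take $r=s$. Otherwise
Lemma~\ref{lem:remove} shows that $(su,sv)$ is regular, and that multiplication
by $s$ identifies $[u,v]$ with $[su,sv]$, lowering all lengths by one. If $r'$
is a reflection with the required properties for $[su,sv]$, then $r=sr's$ has
them for $[u,v]$.
\end{proof}

\subsection{Smooth elements as products of reflections}

Gilboa and Lapid~\cite{GL} proved that a smooth permutation is the product, in a
suitable order, of all the transpositions below it. They asked whether the same
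holds in other Weyl groups. See Gaetz and Goel~\cite{GaetzGoel} for a refinement
in type $A$ and for conjectures in other types. The case $v=w_0$ of our theorem
gives the following answer.

\begin{corollary}
Let $W$ be simply-laced and suppose that the Schubert variety
$\overline{BwB/B}$ is smooth. Then there is a reflection order such that $w$ is
the product, in increasing order, of all the reflections $r\le w$.
\end{corollary}

\begin{proof}
Take $u=ww_0$ and $v=w_0$. Then $Q_{u,v}=P_{e,w}=1$ and
$E_v=\{\beta\in\Phi^+\mid r_\beta\le w\}$. Choose a strictly good word. Its roots
$\beta_1,\ldots,\beta_n$ list $\Phi^+$ in a reflection order. Let
$j_1<\cdots<j_d$ be the positions outside $J$. Deleting these letters from right
to left gives $u=r_{\beta_{j_1}}\cdots r_{\beta_{j_d}}v$, and the result follows
from~\eqref{eq:good}.
\end{proof}

\subsection{Casselman's basis and Iwahori Whittaker functions}

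Condition (B) of Lee, Lenart and Liu~\cite{LLL} asks for a reduced word of $v$
from which two particular maximal chains of $[u,v]$ delete the same set of
letters. Every maximal chain leaves a reduced subword for $u$, so a strictly
good word satisfies this condition. Consequently their formula
\cite[Theorem~1.1]{LLL} for the coefficient of a Demazure atom in an Iwahori
Whittaker function applies to every simply-laced pair with $Q_{u,v}=1$.

The same is true of their Hecke algebra proof of the formula
\begin{equation}\label{eq:gk}
m(u,v)=\prod_{\alpha\in S(u,v)}
\frac{1-q^{-1}\boldsymbol{z}^\alpha}{1-\boldsymbol{z}^\alpha}
\end{equation}
for the transition matrix to Casselman's basis. Here $q$ is the residue
cardinality and $\boldsymbol{z}$ is the Satake parameter. Formula~\eqref{eq:gk}
is already a theorem of~\cite{AMSS} for these pairs. Theorem~\ref{thm:main}
supplies the step that was missing from the combinatorial approach
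of~\cite{BN,LLL}.

\subsection{Equality in Deodhar's inequality at a singular point}
\label{subsec:singular}

In type $A$, the single equality $|E_v|=\ell(v)-\ell(u)$ implies that $X^u$ is
smooth at $vB$, by the description of tangent spaces due to Lakshmibai and
Seshadri~\cite{LS}. The next example shows that this implication fails in
type $D$.

\begin{example}
Let $\Phi=D_4$, with central node $2$ and highest root $\theta$, and let
\[
v=r_\theta=s_2s_1s_3s_4\,s_2\,s_1s_3s_4s_2=s_2s_3s_4s_2\,s_1\,s_2s_3s_4s_2.
\]
The second word is strictly good for $u=s_1$. Now take $u=s_2$. An element fails
to be $\ge s_2$ exactly when it fixes the fundamental weight $\omega_2=\theta$.
Hence $E_v=N_v\setminus\{\theta\}$, and $|E_v|=8=\ell(v)-\ell(u)$. The only left
descent of $v$ is $s_2$, and it is not removable. So $X^u$ is singular at $vB$
by Corollary~\ref{cor:greedy}, and there is no strictly good word. The first
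word above is nevertheless good for $u$.
\end{example}

By~\cite{AMSS}, formula~\eqref{eq:gk} fails at every singular point, including
this one. Such points are exactly the cases of \cite[Conjecture~3]{BN} that
Theorem~\ref{thm:main} does not cover, and we do not know whether they always
admit good words.

\end{document}
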